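\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1}.}

\begin{document}

\begin{center}\large\bf
Large backward self-similar solutions of the compressible\\
Navier-Stokes equations: non-existence and a counterexample
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip5mm

\begin{center}
\begin{minipage}{135mm}
\footnotesize
{\sc Abstract.}
Germain, Iwabuchi and L\'eger excluded small radial backward self-similar solutions of the heat-conducting compressible Navier-Stokes equations, and conjectured that large ones do not exist either. We prove their conjecture for bounded profiles of any size in dimensions one and two, and in dimension three for adiabatic exponents $\gamma\le 5/3$, whatever the viscosities and the heat conductivity. We disprove it in dimension four, by constructing an exactly self-similar solution whose velocity and temperature blow up while its density stays bounded.
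\end{minipage}
\end{center}

\section{Introduction}

\subsection{The model}
The density $\rho$, velocity $u$ and temperature $\theta$ of a viscous, heat-conducting ideal gas in $\mathbb R^d$ obey
\begin{equation}\label{cNS}\tag{cNS}
\begin{cases}
\partial_t\rho+\operatorname{div}(\rho u)=0,\\
\rho(\partial_t+u\cdot\nabla)u+R\nabla(\rho\theta)=\mu\Delta u+(\lambda+\mu)\nabla\operatorname{div}u,\\
C_V\rho(\partial_t+u\cdot\nabla)\theta+R\rho\theta\operatorname{div}u-\kappa\Delta\theta
=\frac\mu2|\nabla u+(\nabla u)^T|^2+\lambda(\operatorname{div}u)^2 .
\end{cases}
\end{equation}
The constants $R,C_V,\kappa,\mu$ are positive, $2\mu+d\lambda\ge0$, and $\nu:=2\mu+\lambda>0$ (the last condition is automatic if $d\ge2$). Only three dimensionless combinations matter:
\[
c=\frac{C_V}{R}=\frac1{\gamma-1},\qquad K=\frac{\kappa}{C_V\nu},\qquad
\beta=\frac{2(d-1)\mu}{d\nu}\in[0,1].
\]

\subsection{Backward self-similar solutions}
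With $r=|x|/\sqrt{T-t}$, we look for solutions
\begin{equation}\label{ansatz}
\rho=P(r),\qquad u=\frac{U(r)}{\sqrt{T-t}}\frac{x}{|x|},\qquad \theta=\frac{\Theta(r)}{T-t}.
\end{equation}
Put $V=\frac r2+U$, $D=U'+\frac{d-1}rU$ and $\Delta=\partial_r^2+\frac{d-1}r\partial_r$. Then \eqref{cNS} reduces to
\begin{equation}\label{ODE}
\begin{cases}
VP'+PD=0,\\
P(\frac12U+VU')+R(P\Theta)'=\nu D',\\
C_VP(\Theta+V\Theta')+RP\Theta D-\kappa\Delta\Theta
=2\mu\big((U')^2+\frac{d-1}{r^2}U^2\big)+\lambda D^2 .
\end{cases}
\end{equation}
We work in the class used in \cite{GIL}. A \emph{profile} is a solution of \eqref{ODE} with $P\in C^1((0,\infty))$, $U,\Theta\in C^2((0,\infty))$ and
\[
P>0\text{ a.e.},\qquad \Theta\ge0,\qquad P,U,U',\Theta,\Theta'\in L^\infty(0,\infty).
\]
For $d=1$ we also impose the symmetry conditions $U(0)=\Theta'(0)=0$. A profile is \emph{trivial} if $U\equiv\Theta\equiv0$ and $P$ is constant. We shall see that any other profile satisfies
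\begin{equation}\label{infty}
P\to P_\infty>0,\qquad rU\to U_\infty\in\mathbb R,\qquad r^2\Theta\to\Theta_\infty>0\qquad(r\to\infty).
\end{equation}

\subsection{Known results}

\subsubsection{Global solutions and blow up}
We refer to Matsumura-Nishida \cite{MN} for global solutions near equilibrium and to Lions \cite{Lions} for weak solutions. For barotropic flows, Lei-Xin \cite{LX} excluded certain type I singularities, and Merle-Rapha\"el-Rodnianski-Szeftel \cite{MRRS} constructed implosions; see also \cite{BCG,SWWZ}. Gu-Huang \cite{GH} recently obtained implosions for \eqref{cNS} with $d=3$. These implosions follow Euler profiles. Their density becomes infinite and the dissipation is of lower order, so they are not of the form \eqref{ansatz}.

\subsubsection{Self-similar solutions of \eqref{cNS}}
Forward self-similar solutions, both smooth and cavitating (that is, with $P(0)=0$), were found by Germain-Iwabuchi \cite{GI}. The closest work to ours is that of Germain-Iwabuchi-L\'eger \cite{GIL}. Their Theorem 1.1 says that a profile is trivial if $P\Theta$ and $Pr|U|$ are uniformly small, $\inf U/r>-\frac12$, and $P$ does not decay too fast. Their Theorem 1.2 covers finite energy when $d\neq2$; under \eqref{infty}, the energy is finite only for $d=1$. After computing smooth and cavitating solutions numerically for $d=3$, they conjectured that \eqref{cNS} has no radial backward self-similar solution. Small profiles with density-dependent viscosity are treated in \cite{GIL2}. We know of no later progress on the conjecture.

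\subsubsection{The incompressible equations}
Here backward self-similar blow up was ruled out by Ne\v cas-R\r u\v zi\v cka-\v Sver\'ak \cite{NRS} and Tsai \cite{Tsai}.

\subsection{Analytical results}
In the physical dimensions we remove the smallness assumption.

\begin{thm}\label{thm1}
Suppose that $d\in\{1,2\}$, or that $d=3$ and $C_V\ge\frac32R$. Then every profile is trivial.
\end{thm}

\noindent{\bf Remark.}
\begin{itemize}
\item There is no restriction on $\mu,\lambda,\kappa$ or on the size of the profile, and cavitation is allowed. The assumptions of \cite{GIL} on $U/r$ and on the decay of $P$ are not needed.
\item The condition $C_V\ge\frac32R$ means $\gamma\le\frac53$. It holds for every ideal gas of classical kinetic theory in three dimensions, monatomic gases included.
\end{itemize}

In one more dimension the conjecture fails.

\begin{thm}\label{thm2}
Let $d=4$. There are positive numbers $\beta_0$, $K_0(\beta)$ and $c_0(\beta,K)$ such that a nontrivial profile exists whenever
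\[
0<\beta<\beta_0,\qquad 0<K<K_0(\beta),\qquad 0<c<c_0(\beta,K).
\]
It satisfies \eqref{infty}, $P>0$ on $(0,\infty)$ and $\Theta>0$ on $[0,\infty)$. Moreover, for some $\alpha\in(0,\frac12)$ and $P_*>0$,
\[
U'(r)\to-\alpha,\qquad \Theta'(r)=O(r),\qquad P(r)\sim P_*\,r^{8\alpha/(1-2\alpha)}\qquad(r\to0).
\]
\end{thm}

\noindent{\bf Remark.}
\begin{itemize}
\item The corresponding solution of \eqref{cNS} is smooth for $x\ne0$, $t<T$, and solves the equations across $x=0$ in the sense of distributions. Its density is bounded, while $\|u(t)\|_\infty$ and $\|\theta(t)\|_\infty$ are constant multiples of $(T-t)^{-1/2}$ and $(T-t)^{-1}$.
\item The profile meets all the hypotheses of \cite[Theorem 1.1]{GIL} except smallness, which therefore cannot be dropped from that theorem.
\item We may take $\beta_0\le\frac34$, so that $\lambda>0$. Adding dummy variables then gives nontrivial, non-radial, backward self-similar solutions with bounded profiles in every dimension $d\ge5$.
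\item We do not settle the radial problem for $d=3$, $\gamma>\frac53$, or for $d\ge5$. Nor do we know whether there is a nontrivial profile with $P(0)>0$ when $d=4$.
\end{itemize}

Theorem \ref{thm1} is proved by invariant regions. They involve the effective viscous flux \cite{Hoff,Lions}, and a weighted energy related to the exponential weights of \cite{GIL}. The profile of Theorem \ref{thm2} is modeled on Guderley's converging shock \cite{Gud,JLS}, with a viscous shock layer \cite{Gil} in place of the discontinuity. The starting point is that, for $d=4$ and $\gamma\to\infty$, the flow behind this shock is incompressible and has exactly the parabolic scaling. A small viscous heating can then be balanced against a small cavitation, so that the solution crosses the sonic point. We conclude by a topological argument in the manner of Wa\.zewski \cite{Waz}.

\section{Proof of Theorem \ref{thm1}}

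Replace $P$ by $P/\nu$ and $\Theta$ by $R\Theta$, and put $k=cK$. A dot stands for $r\frac{d}{dr}$. We use
\begin{gather*}
v=\frac Ur,\quad w=\frac12+v,\quad \varrho=r^2P,\quad j=\varrho w,\quad
\vartheta=\frac\Theta{r^2},\quad g=\frac{\dot\Theta}{\Theta},\\
\pi=P\Theta,\quad F=\pi-D,\quad M=F+jv,\quad \Phi=(1-\beta)D^2+\beta\dot v^2 .
\end{gather*}
The first two equations of \eqref{ODE} give
\begin{equation}\label{mech}
\begin{gathered}
\dot v=D-dv,\qquad \dot j=\varrho\big(1-(d-2)v\big),\qquad \dot\pi=\pi\Big(g-\frac Dw\Big),\\
\dot F=-\varrho v(1+v)-j\dot v,\qquad \dot M=-(d-1)\varrho v^2 .
\end{gathered}
\end{equation}
The third reads $\mathcal L\Theta=\Phi$, where $\mathcal L=-k\Delta+cPV\partial_r+P(c+D)$, or equivalently
\begin{equation}\label{ric}
k\big(\dot g+g^2+(d-2)g\big)=\varrho\Big[c(1+wg)+D-\frac\Phi\pi\Big].
\end{equation}

\begin{lem}\label{lem}
Let $d\ge1$. A nontrivial profile satisfies $P,w>0$ on $(0,\infty)$ and $\Theta>0$ on $[0,\infty)$. The functions $v$ and $D$ are bounded, and $g\to0$ as $r\to0$. As $r\to\infty$, \eqref{infty} holds, $D=O(r^{-2})$, $g\to-2$, and $M$ and $jv$ have a common finite limit $M_\infty$.
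\end{lem}

\begin{proof}
Let $\mathfrak m=\int_0^rPs^{d-1}ds>0$. The continuity equation gives $r^{d-1}PV=\frac d2\mathfrak m$. Hence $P,V>0$ and $\mathfrak m'=d\mathfrak m/(2V)$. Since $\mathfrak m(0)=0$, $V$ cannot have a positive limit at $0$. So $U(0)=0$, and $v,D$ are bounded. Since $\mathfrak m'/\mathfrak m=d/r+O(r^{-2})$, we also get $P\to P_\infty>0$.

As $r^{d-1}\Theta'\to0$ at $0$, the equation $\mathcal L\Theta=\Phi\ge0$ holds across the origin, and $\Theta'=O(r)$ there. By the strong maximum principle, $\Theta>0$ on $[0,\infty)$ or $\Theta\equiv0$. In the second case $\Phi\equiv0$, so $v$ is constant and the profile is trivial.

At infinity we use the following consequence of variation of constants: if $f$ is bounded, $\chi\ge r/C$ and $f'-\chi f=O(r^{-n})$, then $f=O(r^{-n-1})$. The right side of
\begin{equation}\label{Deq}
D'-PVD=\tfrac12PU-(d-1)PVv+P\Theta'-\pi D/V
\end{equation}
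is bounded, so $D=O(r^{-1})$ and $\Phi=O(r^{-2})$. For large $r$ we have $c+D>0$ and $\mathcal Lr^n=cP_\infty(1+\frac n2+o(1))r^n$. Comparing $\Theta$ with $Cr^{-3/2}+\varepsilon r$ and with $C^{-1}r^{-3}-\varepsilon r$, and letting $\varepsilon\to0$, we obtain
\[
C^{-1}r^{-3}\le\Theta\le Cr^{-3/2}.
\]
The equation for $\Theta$ then gives $\Theta'=O(r^{-5/2})$.

Now $PVU=M+O(r^{-1})$ and $M'=-(d-1)PU^2/r$. This yields first $U=O(r^{-1}\log r)$, and then the convergence of $M$, $jv$ and $rU$. Returning to \eqref{Deq}, we find $D=O(r^{-2})$, so $\Phi/\pi=O(r^{-1})$. The bracket in \eqref{ric} is therefore $\frac c2(g+2)+O(r^{-2})g+O(r^{-1})$.

Take $C$ and $r$ large. If $g+2\le-C/r$ at some point, then \eqref{ric} forces $g\to-\infty$. If $g+2\ge C/r$ at some point, it forces $g\ge1$ eventually. Both contradict the bounds on $\Theta$. Thus $g+2=O(r^{-1})$, which completes \eqref{infty}.
\end{proof}

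For the rest of this section we assume that a nontrivial profile is given. The energy balance on the ball of radius $r$ is
\begin{equation}\label{energy}
k\vartheta g=cj\vartheta+\Sigma-\mathcal E,
\end{equation}
where
\[
\Sigma=v\Big(F+\frac{jv}2+d\beta v\Big),\qquad
\mathcal E=\frac{d-2}{2r^d}\int_0^rP\Big(c\Theta+\frac{U^2}2\Big)s^{d-1}ds .
\]
To check it, multiply by $r^d$. Both sides then vanish at $0$, and their derivatives agree by \eqref{mech}, \eqref{ric} and $\Phi=D^2-d\beta v(2\dot v+dv)$.

\subsection{The case when $d\le2$}
Here $\mathcal E\le0$. For large $r$ we have $\Sigma\ge-F^2/(2j)\ge-Cr^{-6}$, whereas $cj\vartheta\ge r^{-2}/C$. So the right side of \eqref{energy} is positive, which contradicts $g\to-2$.

\subsection{The case when $d=3$ and $M_\infty<0$}
From now on $d=3$ and $c\ge\frac32$. We begin with some facts that hold for either sign of $M_\infty$. By \eqref{mech},
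\begin{align}
\dot D&=\pi\Big(g-\frac Dw\Big)+jD-\varrho v\Big(\frac12+2v\Big)\label{D1}\\
&=\Big(j-1-\frac\pi w\Big)D+\pi(1+g)-M-\varrho v^2 .\label{D2}
\end{align}
Write $a=-v<\frac12$ and $Y=F+3v=M+(j-3)a$. Then
\begin{equation}\label{Y}
\dot v=\pi-Y,\qquad \dot Y=\varrho a(1-a)-(j-3)\dot v .
\end{equation}

\begin{itemize}
\item[(a)] \emph{If $a>0$ and $j\le3$, then $Y>0$.}
Indeed, on the set $\{a>0,\ j\le3,\ Y\le0\}$ we have $\dot v,\dot j,\dot Y>0$. A solution that meets this set stays in it for all smaller $r$, with $\dot v\ge-Y$ bounded away from $0$ near $r=0$. This contradicts the boundedness of $v$.

\item[(b)] \emph{If $a\ge0$, $Y\ge0$, $D\ge-\frac32a$ and $\sigma\le1$, then $c(1-\sigma w)+D-\Phi/\pi>0$.}
Indeed, $|D|\le D+3a=\dot v\le\pi$, so $\Phi\le\dot v^2\le\pi(D+3a)$. The expression is therefore at least $\frac32(1-w)-3a=\frac32w$.
\end{itemize}

Now assume $M_\infty<0$.

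\step1
Consider the region
\[
\mathcal T=\Big\{a>0,\quad g<-1,\quad -D<\min\Big(\frac w4,\frac{3a}2\Big)\Big\}.
\]
We claim that at a boundary point of $\mathcal T$ with $a>0$ and $Y\ge0$, the solution immediately leaves $\overline{\mathcal T}$ as $r$ increases. If $g=-1$, then $\dot g>0$ by \eqref{ric} and (b). For the other two faces, note that $a(\frac12-2a)/w\le\min(\frac w4,a)$. On these faces \eqref{D1} thus gives $-\dot D\ge\frac34\pi$. Since $\dot w=\dot v\le\pi$ and $\dot a<0$, both $-D-\frac w4$ and $-D-\frac{3a}2$ have positive derivative. This proves the claim.

By \eqref{D2} and the variation of constants used in Lemma \ref{lem}, $jD\to M_\infty$. Hence $-D/a\to1$, and the solution lies in $\mathcal T$ for large $r$. Let $(r_1,\infty)$ be the maximal interval on which $a>0$ and, at each point, either $Y<0$ or the solution lies in $\mathcal T$. On this interval $\dot a<0$. Near the origin $g\to0$ and $j\le3$, so (a) shows that $r_1>0$. Then $a(r_1)>0$ and $Y(r_1)\ge0$. By the claim, the solution is outside $\mathcal T$ just to the right of $r_1$, so $Y<0$ there. Consequently
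\[
Y(r_1)=0,\qquad \dot Y(r_1)\le0,\qquad j(r_1)>3,\qquad M(r_1)=-(j-3)a<0 .
\]

\step2
We show that $a(r_1)<\frac13$. If $M\le0$ and $v\ge0$, then $D\ge\pi>0$, so $r^3v$ increases. This situation would persist for all larger $r$, contrary to $jv\to M_\infty<0$. Hence $a>0$ on the half-line $\{M\le0\}$, and (a) gives $j>3$ there. So $M$ first vanishes at a positive radius where $j>3$. From there on,
\[
\frac{dM}{dj}=-\frac{2a^2}{1+a}>-\frac13 .
\]
Thus $M(r_1)>-\frac13(j(r_1)-3)$, which is the desired bound.

\step3
On $[r_1,\infty)$ the functions $j,w$ increase and $0<a<\frac13$. Put $\phi=a(1-a)/w$ and $\ell=\dot v/\phi$. Then $\phi\le4a$, $a\le2w$, and
\[
\dot Y=\phi\big(j-(j-3)\ell\big),\qquad
\Gamma:=\Big(\log\frac\pi\phi\Big)^{\textstyle\cdot}=g+\frac{3a}w+2\ell .
\]
At $r_1$ we have $\pi/\phi=\ell=:\ell_1\ge j/(j-3)>1$. As long as $\Gamma>0$, it follows that
\[
Y\le0,\qquad \ell\ge\frac\pi\phi\ge\ell_1,\qquad -\dot Y\ge\phi\big((\ell_1-1)j-3\ell_1\big)\ge0 .
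\]
This cannot go on forever, because $Y\to0$ and $j\phi\to2|M_\infty|$. Let $r_2\ge r_1$ be the first point where $\Gamma\le0$, and denote values there by the index $2$. Then $\ell_2>1$, $\pi_2\le\ell_2\phi_2$ and $g_2\le-2\ell_2-3a_2/w_2<-2$.

As long as $g\le g_2$ beyond $r_2$, we have $(\log\pi w)^{\textstyle\cdot}=g+3a/w<0$. Hence $\pi\le\pi_2$ and
\[
1+wg\le1+w_2g_2\le-a_2-2w_2(\ell_2-1)\le-\ell_2a_2\le-\frac{\pi}4 .
\]
Also $D-\Phi/\pi\le\pi/4$, since $D\le\dot v$ and $z-z^2/\pi\le\pi/4$ for all real $z$. So \eqref{ric} gives $\dot g<0$. Therefore $g\le g_2<-2$ on $[r_2,\infty)$, contradicting Lemma \ref{lem}.

\subsection{The case when $d=3$ and $M_\infty\ge0$}
Now $M>0$ everywhere, since otherwise $v$, $F$ and hence $\pi$ would vanish on a half-line. With (a), this gives $Y>0$ wherever $v\le0$. Put
\[
m=\frac Mj>0,\qquad \sigma=\frac1{1+11m}.
\]
By \eqref{mech}, $m-\dot m=(2v^2+\frac32m)/w$, and so
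\begin{equation}\label{sigma}
\dot\sigma+\sigma-\sigma^2=11\sigma^2(m-\dot m)>0 .
\end{equation}

\step1
\emph{There is no point at which $v\le0$, $D\ge0$ and $g<-\sigma$.}

Suppose first that $v\le0$, $D=0$ and $g<-\sigma$ at some point. Then $\vartheta=w(m+a)$, so
\[
-\vartheta g>w\,\frac{m+a}{1+11m}\ge w\min\Big(a,\frac1{11}\Big)\ge a\Big(\frac12-2a\Big),
\]
and \eqref{D1} gives $\dot D<0$. Suppose next that $v\le0$, $D\ge0$ and $g=-\sigma$. Then \eqref{ric}, \eqref{sigma} and (b) give $\dot g+\dot\sigma>0$. Finally, $r^3v$ increases where $D>0$.

So if the three inequalities held at one point, they would hold strictly at all smaller $r$. Then $r^3v$ would stay below a negative constant as $r\to0$, which is impossible.

For large $r$ we have $g<-1$, and \eqref{D2} shows that $D\le0$ implies $\dot D<0$. Since $D\to0$, we must have $D>0$ for large $r$, and hence $v>0$ by what we just proved. Let $(r_0,\infty)$ be the maximal interval on which $v>0$. If $r_0>0$, then $v=0$ and $D=\dot v\ge0$ at $r_0$, so
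\begin{equation}\label{entry}
g(r_0)\ge-\sigma(r_0).
\end{equation}

\step2
We bound $F$ from below on $(r_0,\infty)$. For functions $h,f$ of $v$, the quantity $Z=F+h+jf$ satisfies
\begin{equation}\label{Z}
\dot Z=-\big(j(1-f')-h'\big)D-3vh'+j\Big(\frac{v(1+4v)}{1+2v}-3vf'+\frac{2(1-v)}{1+2v}f\Big).
\end{equation}
First take $f_1=\frac{v(1+v)}{1+2v}$ and $Z_1=F+jf_1$. The last bracket in \eqref{Z} vanishes, and $f_1'<1$. If $Z_1\le0$, then $D>-F>0$ and so $\dot Z_1<0$. Since $Z_1\to M_\infty\ge0$, we conclude that $Z_1>0$.

Next take $Z_2=F+h+jf_2$, where
\[
(h,f_2)=\Big(v,\frac{v^2}{2+4v}\Big)\quad(v\le1),\qquad
(h,f_2)=\Big(1,\frac{v^3}{(1+v)(1+2v)}\Big)\quad(v\ge1).
\]
This function is locally Lipschitz and tends to $0$ at infinity. To prove $Z_2>0$, it is enough to show that \eqref{Z} is negative whenever $Z_2\le0$. At such a point $D\ge h+jf_2$, and $j>h/(f_1-f_2)$ because $Z_1>0$.

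If $v\le1$, then $j>\frac{2+4v}{2+v}$, which implies $j(1-f_2')\ge1$. The last bracket in \eqref{Z} equals $v$. Using $f_2'\le\frac14$, $vf_2'\le2f_2$ and $v\ge4f_2$, we get
\[
\dot Z_2\le-j^2f_2(1-f_2')+j(f_2+vf_2')-2v\le-f_2\Big(\frac34j^2-3j+8\Big)<0 .
\]
If $v\ge1$, then $f_1-f_2=\frac v{1+v}$. Hence $D\ge\frac{(1+v)^2}{1+2v}$ and $1-f_2'=\frac{2v(1+v)}{(1+2v)^2}+\frac1{(1+v)^2}$. Using $\frac{2(1+v)^3}{(1+2v)^2}>1+\frac v2$, we get
\[
\frac{1+2v}j\,\dot Z_2\le-\frac{2v(1+v)^3}{(1+2v)^2}-1+\frac{v(1+6v+2v^2)}{(1+v)^2}
<-\frac{v^4-5v^2+4v+2}{2(1+v)^2}<0 .
\]
Thus $Z_2>0$.

Let $\psi(v)=\int_0^v\min(z,1)\,dz$. We shall use three consequences of $Z_1,Z_2>0$:
\begin{gather}
(v+\psi')F+\tfrac12\varrho v^3+3v\psi'-2\psi>0,\label{c1}\\
\Sigma+\psi>0,\label{c2}\\
c(1-\sigma w)\ge\psi' .\label{c3}
\end{gather}
The left side of \eqref{c1} is exactly $(v+\psi')Z_2$.

For \eqref{c2}, take $\tau=\frac1{2+v}$ if $v\le1$ and $\tau=\frac{1+v}{2+4v}$ if $v\ge1$. Then $(1-\tau)Z_1+\tau Z_2=F+\frac{jv}2+\tau h$, and $\tau h\le\psi/v$.

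For \eqref{c3}, $Z_1>0$ means $m>\frac{v^2}{1+2v}$, so that
\[
\sigma w\le\frac{(1+2v)^2}{2(1+2v+11v^2)}\le1-\frac23\min(v,1).
\]
The last inequality amounts to $3-4v+2v^2+44v^2(1-v)\ge0$ for $v\le1$, and to $10v^2-8v-1\ge0$ for $v\ge1$.

\step3
On $(r_0,\infty)$ define
\[
\omega=\max\Big(1,\ \sigma+\frac{cj}k\Big),\qquad \Xi=\mathcal E+\psi(v)-k\omega\vartheta .
\]
We have $\dot{\mathcal E}+3\mathcal E=\frac c2\pi+\frac14\varrho v^2$ and $\dot\vartheta=(g-2)\vartheta$. Together with \eqref{energy}, this gives, almost everywhere,
\[
\dot\Xi+(3-\omega)\Xi=\tfrac14\varrho v^2+\psi'(\pi-F-3v)+3\psi-\omega(\Sigma+\psi)-\mathcal M,
\]
where $\mathcal M=k\vartheta(\dot\omega+\omega-\omega^2)+c\pi(\omega w-\frac12)$. On the two branches of $\omega$ we find, respectively,
\[
\mathcal M=c\pi v\qquad\text{and}\qquad
\mathcal M=k\vartheta(\dot\sigma+\sigma-\sigma^2)+c\pi(1-\sigma w).
\]
By \eqref{sigma} and \eqref{c3}, $\mathcal M\ge\psi'\pi$ in both cases. By \eqref{c2} we may replace $\omega(\Sigma+\psi)$ with $\Sigma+\psi$. Since $\frac12jv^2-\frac14\varrho v^2=\frac12\varrho v^3$, \eqref{c1} yields
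\[
\dot\Xi+(3-\omega)\Xi\le0 .
\]
If $r_0=0$, then $\Xi<0$ for small $r$, because $\vartheta\to\infty$ while $\mathcal E$ and $v$ stay bounded. If $r_0>0$, then \eqref{energy} and \eqref{entry} give $\Xi(r_0)\le-k\vartheta(g+\sigma)\le0$. In both cases $\Xi\le0$ for all large $r$. But for large $r$, \eqref{energy}, \eqref{c2} and $g\to-2$ give
\[
\Xi=\Sigma+\psi-k\vartheta(g+\sigma)>0 .
\]
This contradiction proves Theorem \ref{thm1}. \qed

\section{Proof of Theorem \ref{thm2}}

Let $d=4$, and keep the normalization of Section 2. We solve the limit problem $c=K=0$ on a long finite interval, restore $K$ and then $c$, and finally continue to infinity. Throughout, $\delta=\frac1{100}$.

\step1 \emph{Rescaling.}
Write
\[
v=-cA,\qquad D=-cN,\qquad \pi=cp,\qquad M=cb,\qquad q=p\Big(1+\frac g2\Big),
\]
and use the variable $s$ defined by $\frac d{ds}=wr\frac d{dr}$, where $w=\frac12-cA$. Equations \eqref{mech} and \eqref{ric} become
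\begin{equation}\label{sys}
\begin{cases}
j_s=j(1+2cA),\qquad A_s=w(N-4A),\qquad b_s=-3cjA^2,\\
p_s=2w(q-p)+cNp,\\
q_s=cNq+\dfrac j{2K}\big[q-2cA(q-p)-S\big],
\end{cases}
\end{equation}
with
\[
N=b+jA-p,\qquad S=pN+\Psi,\qquad \Psi=(1-\beta)N^2+\beta(N-4A)^2 .
\]
Conversely, for $c>0$ a solution with $j,w>0$ gives a solution of \eqref{ODE}, through $P=j/(r^2w)$, $U=-cAr$ and $\Theta=cp/P$.

When $c=0$, $b$ is a constant $B$, which will be our shooting parameter. We then use $j$ as the independent variable and write a prime for $d/dj$. The solutions that are bounded at $j=0$ satisfy
\begin{equation}\label{volterra}
p=\frac1j\int_0^jq(i)\,di,\qquad
A=\frac1{2j^2}\int_0^je^{(j-i)/2}\big(B-p(i)\big)\,i\,di,\qquad N=B+jA-p .
\end{equation}
Thus $S=S[q]$ is a functional of $q$, and the remaining equation is
\begin{equation}\label{q}
2Kq'=q-S[q].
\end{equation}

\step2 \emph{The shock layer for $c=K=0$.}
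The estimates of this step are uniform in $\beta\in[0,1]$. On any fixed interval $[0,j_1]$ and for small $B>0$, the map $q\mapsto S[q]$ is a contraction of $\{\|q\|_\infty\le B\}$. Its fixed point depends continuously on $(B,\beta)$ and is $O(B^2)$. Hence, in $C^1$ on compact subsets of $(0,j_1]$,
\begin{equation}\label{lin}
j^2A/B\to2e^{j/2}-2-j\qquad(B\to0).
\end{equation}
At the origin, $N=4A=B+O(B^2)$ and $p=q=(1-\beta)N^2/(1-N)$. For $\beta<1$ we get $0<p(0)<B$. Since $p_s=-(1-N)p+\Psi$, $p$ then stays positive as long as the solution exists. Eliminating $p$, we obtain
\begin{equation}\label{AN}
A_s=\frac N2-2A,\qquad N_s=\Omega N+B-16\beta A^2,\qquad
\Omega=j\Big(\frac12-A\Big)+8\beta A-B-1 .
\end{equation}

We claim that for small $B$ the solution exists up to a point $j_*(B,\beta)$, which is continuous in $(B,\beta)$ and tends to $\infty$ as $B\to0$, and that
\begin{equation}\label{post}
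\tfrac34\le A(j_*)\le\tfrac54,\qquad |N(j_*)|<\delta .
\end{equation}
With $y=N/(2j)$, \eqref{AN} reads
\begin{equation}\label{Ay}
A'=y-\frac{2A}j,\qquad
y'=\Big(\frac12-A+\frac{8\beta A-B-2}j\Big)y+\frac{B-16\beta A^2}{2j^2}.
\end{equation}
While $B\le A\le\frac18$ and $0\le\zeta:=y/A\le1$, we have $\zeta'=\zeta(\frac12-A-\zeta)+O(1/j)$. Fix $j_1$ large. By \eqref{lin}, for small $B$ we have $A(j_1)>B$ and $\frac14<\zeta(j_1)<1$. The bounds $\frac14\le\zeta\le1$ and $\frac15A\le A'\le A$ then persist until $A$ reaches $\frac18$. This happens at a point $j_0$ that is continuous in $(B,\beta)$ and tends to $\infty$ as $B\to0$.

As $B\to0$, every limit of the translates $(A,y)(j_0+\cdot)$ solves $A'=y$, $y'=(\frac12-A)y$ and tends to $0$ at $-\infty$. It is therefore the shock profile $y=\frac12A(1-A)$, along which $A\to1$. Hence, for a fixed large $L_0$ and small $B$, we have $|A-1|\le\frac1{20}$ and $|y|\le\frac1{100}$ at $j_0+L_0$.

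Afterwards, as long as $|A-1|\le\frac14$, \eqref{Ay} gives $|y|'\le-\frac15|y|+Cj^{-2}$. Up to $j_*:=j_0+\sqrt{j_0}$, the total variation of $A$ is thus at most $\frac1{20}+o(1)$, and $y(j_*)=O(j_0^{-2})$. This proves \eqref{post}.

\step3 \emph{Shooting for $c=K=0$.}
Fix $B_1>0$ small, and let $0<B\le B_1$. Let $j_e\in(j_*,\infty]$ be the first point beyond $j_*$ at which $|N|=\delta$. On $[j_*,j_e)$, \eqref{AN} and \eqref{post} give
\begin{equation}\label{Abound}
|A|\le\frac54,\qquad |A|\le\frac\delta4+\frac54\Big(\frac{j_*}j\Big)^2 .
\end{equation}

\emph{The exit is transversal.} Suppose that $N_s=0$ at $j_e<\infty$. Then $\Omega=O(1)$ there, so $A=\frac12+O(1/j)$. Since $j\ge j_*$ is large,
\[
\Omega_s=j(\tfrac12-A)-(j-8\beta)A_s\ge\frac j2 .
\]
So $N_{ss}=\Omega_sN+O(1)$ has the sign of $N$, and $|N|$ has a strict local minimum at $j_e$. This is absurd. It follows that exiting through $N=\delta$, or through $N=-\delta$, is an open condition on $(B,\beta)$. It also follows that $N(\min(J,j_e))$ is continuous in $(B,\beta)$ wherever $j_*<J$.

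\emph{Exit through $N=\delta$.} If $\beta=0$, then $N(0)>0$, and $N_s=B>0$ at any zero of $N$. So $N>0$ throughout. If $j_e$ were infinite, \eqref{Abound} would give $N_s\ge jN/5$ for large $j$, which is impossible. Thus the solution with $B=B_1$ exits through $N=\delta$ for $\beta=0$, and so also for $\beta<\beta_0$, with some $\beta_0\in(0,\frac34]$. We fix $\beta\in(0,\beta_0)$.

\emph{Exit through $N=-\delta$.} Let $B\le\beta/2$ tend to $0$. While $A\ge\frac14$ and $|N|\le\delta$, we have
\[
B-16\beta A^2\le-\frac\beta2,\qquad -3\le A_s\le-\frac25 .
\]
In particular, $A$ needs an $s$-interval of length at least $\frac1{24}$ to cross $[\frac58,\frac34]$, and likewise to cross $[\frac14,\frac38]$. While $A\ge\frac58$ we have $\Omega\le-j_*/10$. So $N$ cannot reach $\delta$ in this range, and it becomes negative within an $s$-interval of length $O(j_*^{-1}\log j_*)$. It then stays negative while $A\ge\frac14$. For $A\in[\frac14,\frac38]$ we have $N_s\le j_*N/10-\beta/2$, so $N$ reaches $-\delta$ within a similarly short interval, unless it has already done so. Hence some $B_0\in(0,B_1)$ exits through $N=-\delta$.

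Take $J\ge30$ large. The function $N(\min(J,j_e))$ is continuous on $[B_0,B_1]$, with values $-\delta$ and $\delta$ at the endpoints. So there is a subinterval $[B_-,B_+]$ on which $j_e>J$, and such that $N(J)=\pm\frac9{10}\delta$ for $B=B_\pm$. By \eqref{Abound} and $p_s=-(1-N)p+\Psi$, as $J\to\infty$ we have, uniformly,
\[
|A(J)|\le\frac\delta4+o(1),\qquad \Psi(J)\le4\delta^2+o(1),\qquad p(J)\le\frac{4\delta^2}{1-\delta}+o(1).
\]
We fix $J$ so large that, with $Z:=N-2A$, the following hold at $j=J$:
\begin{equation}\label{end}
|A|<\frac\delta2,\qquad |p|<\frac\delta2,\qquad |S|<5\delta^2,\qquad
\pm Z>\frac\delta3\ \text{ for }B=B_\pm .
\end{equation}
We denote these solutions by $q^0$. They are continuous in $(j,B)\in[0,J]\times[B_-,B_+]$.

\step4 \emph{The case $c=0$, $K>0$.}
Let $\mathcal Q=[B_-,B_+]\times[-\frac\delta2,\frac\delta2]$. For $(B,\eta)\in\mathcal Q$ we solve \eqref{q} on $[0,J]$ with $q(J)=S(J)+\eta$. Put
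\[
e_K=e^{(j-J)/(2K)},\qquad \mathcal G_Kf(j)=\int_0^\infty e^{-\xi}f\big(\min(j+2K\xi,J)\big)\,d\xi .
\]
The problem is $q=\mathcal G_KS[q]+\eta e_K$. With $q=q^0+\eta e_K+z$, it becomes
\begin{equation}\label{fix}
z=\mathcal G_K\big(S[q^0+\eta e_K+z]-S[q^0]\big)+\mathcal G_Kq^0-q^0 .
\end{equation}

We use the norm $\|z\|_L=\sup_{[0,J]}e^{-Lj}|z|$. By \eqref{volterra}, changing $q$ by $z$ changes $p,A,N$ at the point $j$ by at most
\[
C(j)\,e^{Lj}\min\Big(1,\frac1{Lj}\Big)\|z\|_L,
\]
where $C(j)$ is increasing and independent of all parameters. On $[0,1]$, the partial derivatives of $S$ with respect to $p,A,N$ are $O(B_1)$ near the solution $q^0$, and on $[1,J]$ they are bounded. The contribution of $e_K$ to $p,A,N$ tends to $0$ uniformly as $K\to0$. Since $B_1$ is small, we can therefore choose $L$ so that, for small $K$, the map $z\mapsto S[q^0+\eta e_K+z]$ has Lipschitz constant at most $\frac14$ on a fixed small ball.

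The operator $\mathcal G_K$ has norm at most $(1-2KL)^{-1}\le2$. Moreover, the right side of \eqref{fix} at $z=0$ tends to $0$ as $K\to0$, uniformly on $\mathcal Q$. The contraction principle gives a solution that is continuous in $(B,\eta)$, and whose $p,A,N$ converge uniformly to those of Step 3 as $K\to0$.

We fix $K\in(0,1)$ small. Then $p>0$ on $[0,J]$, $p(0)<B$, \eqref{end} still holds, and
\begin{equation}\label{endq}
\pm q(J)>\frac\delta3\qquad\text{for }\eta=\pm\frac\delta2 .
\end{equation}

\step5 \emph{The case $c>0$.}
This perturbation is singular at the origin, where $P$ will vanish, so we treat a small interval $(0,r_1]$ separately. Let $\Theta_0=\Theta_0(B,\eta)$ be the value $p(0)$ from Step 4, and let $2n_0=\min_{\mathcal Q}(B-\Theta_0)>0$. Let $X$ be the complete metric space of continuous functions $N:(0,r_1]\to[n_0,1]$, with the distance induced by $\|N\|=\sup(r/r_1)|N|$. For $N\in X$ and $0\le c\le1$, define
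\[
A=\frac1{r^4}\int_0^rN\xi^3d\xi,\qquad
P=\exp\Big(-c\int_r^{r_1}\frac Nw\frac{d\xi}\xi\Big),\qquad
b=B-3c\int_0^rPA^2\xi\,d\xi .
\]
Let $\widetilde\Theta$ solve the linear Volterra problem
\[
K\Delta\widetilde\Theta=P\big((1-N)\widetilde\Theta+wr\widetilde\Theta'\big)-\Psi,\qquad
\widetilde\Theta(0)=\Theta_0,\quad\widetilde\Theta'(0)=0,
\]
where the prime is again $d/dr$. A fixed point of
\[
\mathcal N(N)=b+r^2PwA-P\widetilde\Theta
\]
gives a solution of \eqref{sys}, with $j=r^2Pw$ and $p=P\widetilde\Theta$.

Since $0<P\le1$ and $\mathcal N(N)=B-P\Theta_0+O(r_1^2)$, $\mathcal N$ maps $X$ into itself for small $r_1$. A change of $N$ of norm $\varepsilon$ changes $A$ by $O(\varepsilon r_1/r)$, $P$ by $O(c\varepsilon r_1/r)$, and $b,\widetilde\Theta$ by $O(\varepsilon r_1r)$. So $\mathcal N$ has Lipschitz constant $O(c+r_1^2)$. As $|\partial_cP|\le C\log(r_1/r)$, the map $\mathcal N$ is continuous in $(c,B,\eta)$, including at $c=0$.

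For $r_1$ fixed and small and for small $c\ge0$, there is thus a unique fixed point, continuous in $(c,B,\eta)$. At $c=0$ it is the solution of Step 4, with $P=1$ and $j=r^2/2$. We continue it from $r_1$ by the regular system \eqref{sys}. By continuous dependence, for all small $c>0$ and all $(B,\eta)\in\mathcal Q$, it reaches $j=J$ with $p,w>0$, and satisfies \eqref{end} and \eqref{endq}. We fix such a $c$.

Since $N\ge n_0$, we have $P=O(r^{cn_0})$ at the origin. Hence $N=B+O(r^{cn_0})$ and $4A=B+O(r^{cn_0})$. This gives the behavior at $r=0$ stated in the theorem, with $\alpha=cB/4$ and $\Theta(0)=c\Theta_0>0$.

\step6 \emph{Continuation to infinity.}
Consider the block
\[
\mathcal B=\Big\{j\ge J,\quad |A|\le\frac\delta2,\quad |p|\le\frac\delta2,\quad |Z|\le\frac\delta3,\quad |q|\le\frac\delta3\Big\}.
\]
From \eqref{sys},
\[
A_s=w(Z-2A),\qquad Z_s=j(wZ+cA^2)-p_s-2A_s .
\]
In $\mathcal B$ we have $j_s>0$, $|w-\frac12|\le\frac\delta2$, $|N|\le\frac43\delta$ and
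\[
|p_s|+2|A_s|\le3\delta,\qquad |2cA(q-p)|+|S|\le14\delta^2 .
\]
Since $J\ge30$ and $K<1$, the vector field points strictly inward on the faces $|A|=\frac\delta2$ and $|p|=\frac\delta2$. It points strictly outward on the faces $|Z|=\frac\delta3$ and $|q|=\frac\delta3$.

Suppose that for every $(B,\eta)\in\mathcal Q$ there is a first point with $j\ge J$ at which $\max(|Z|,|q|)\ge\frac\delta3$. By the transversality just noted, the value of $(Z,q)$ at this point is a continuous function on $\mathcal Q$, and it never vanishes. By \eqref{end} and \eqref{endq}, it satisfies $\pm Z>0$ on the sides $B=B_\pm$, and $\pm q>0$ on the sides $\eta=\pm\frac\delta2$. This contradicts the Poincar\'e-Miranda theorem. So, for some $(B,\eta)$, the solution stays in $\mathcal B$ and exists for all later $s$.

It remains to check that this solution is a profile. The function $\chi=-b/j$ satisfies
\[
A=\chi+O(1/j),\qquad \chi_s=3cA^2-(1+2cA)\chi .
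\]
As $|A|\le\frac\delta2$ and $|j_s/j-1|\le\delta$, we get $A=O(e^{-0.9s})$. Therefore $jA^2$ is integrable in $s$, $b$ is bounded, and $A=O(1/j)$. Then $(\log(j/r^2))_s=4cA$ is integrable, so $P$ has a positive limit as $r\to\infty$. Consequently $U=-cAr$, $U'=-c(N-3A)$, $\Theta=cp/P$ and $r\Theta'=2c(q-p)/P$ are bounded for large $r$.

Finally, for $j\ge J$ we have
\[
c+D=c(1-N)>0,\qquad \mathcal Lr=\frac cr\big(j+\varrho(1-N)-3K\big)>0 .
\]
Since $\mathcal L\Theta\ge0$ and $\Theta>0$ for $j\le J$, the maximum principle applied to $\Theta+\varepsilon r$ gives $\Theta\ge0$ everywhere. We have obtained a nontrivial profile. Lemma \ref{lem} provides the strict positivity of $\Theta$ and \eqref{infty}. \qed

\end{document}
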